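\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\setlist{topsep=2pt,itemsep=0pt}

\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\Stab}{\operatorname{Stab}}

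\title{Projective isomorphisms between surfaces\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm that computes the projective
isomorphisms between two rational surfaces from parametrizations over $\Q$.
The embedding dimension is part of the input, and no type of surface is excluded.
The idea is to recover an isomorphism, up to a unipotent factor, from two pairs of
corresponding points and one tangent map.
The same reduction handles irreducible varieties of any fixed dimension with polynomially
many field operations.
We work in characteristic zero, and we show that in positive characteristic the set of
isomorphisms can have exponentially many components.
\\[2mm]
{\bf MSC2020:} 14J50, 14Q10, 14Q20
\end{abstract}

\tableofcontents

\section{Introduction}

Consider two surfaces in projective space, each presented by a parametrization.
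We would like to find all projective transformations that carry the first surface onto the second.
J\"uttler, Lubbes and Schicho used adjunction to reduce this task, for rational surfaces,
to five base cases \cite[Theorems~1 and~2]{JLS}.
They solved the cases of planes and quadrics. They left open the cases of del Pezzo surfaces,
of surfaces covered by lines and of surfaces covered by conics, and they gave no bound on the running time.
We replace the five base cases by a single one, and we solve it in polynomial time.

Let $\cM_m$ be the set of rational maps $f$ from an irreducible $m$-dimensional hypersurface to some $\P^n$
such that the closure $\img f$ of the image has dimension $m$ and spans $\P^n$.
It contains the parametrizations studied in \cite{JLS}.
For $f,g\in\cM_m$ with the same target we put
\[
\cP(f,g):=\{p\in\operatorname{Aut}(\P^n) \mid p(\img f)=\img g\}.
\]
This set is either empty or a coset of the algebraic group $\cP(f,f)$.
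To \emph{compute} it means to produce a basis for the Lie algebra of $\cP(f,f)$ and a finite subset
of $\cP(f,g)$ that meets each connected component.
These data determine $\cP(f,g)$, and they list all its elements when it is finite.
Our problem is the following, where $m$ is fixed while $n$ and the degrees vary:
\begin{center}
\it Compute $\cP(f,g)$ at a cost that is polynomial in the size of $f$ and $g$.
\end{center}
We obtain three answers.
\begin{itemize}
\item For surfaces over $\Q$, deterministic polynomial time suffices (Theorem~\ref{thm:surf}).
The maps need not be birational and the surfaces need not be rational.
\item For every $m$ and every ground field of characteristic zero, polynomially many field operations suffice.
Over $\Q$, projective equivalence can be decided in randomized polynomial time (Theorem~\ref{thm:all}).
\item In positive characteristic the problem has no solution, because already for rational surfaces the
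number of components can be exponential in the degree (Theorem~\ref{thm:char}).
\end{itemize}
For $m\geq 3$ we do not obtain a deterministic polynomial bound on the number of bit operations.
We also do not settle the complexity of the decision problem in positive characteristic.

The strategy is as follows. The image of one point and of one tangent frame determines the matrix of an
isomorphism up to a unitriangular factor. The same data single out local coordinates at a second point, in which
the isomorphism is a triangular substitution. What remains is an orbit problem for a unipotent
group that depends on a bounded number of parameters (Theorem~\ref{thm:red}).
For surfaces the substitutions commute, and a logarithm makes the problem linear.
In higher dimension we treat one coordinate at a time, and we use a differential equation
to bound the degrees that occur.

In geometric modeling, projective isomorphisms have been computed for rational curves \cite{HJ},
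for parametrizations of surfaces without base points \cite{HJS}, and for rational ruled surfaces in $\P^3$ \cite{BLV}.
Affine isomorphisms of ruled surfaces are treated in \cite{AQ}, and Euclidean symmetries of rational surfaces in \cite{AHCG}.

In computational algebraic geometry, projective equivalence is known to be decidable \cite[Proposition~5.1]{Yas}.
Eliminating the $(n+1)^2$ entries of an unknown matrix takes polynomial time if $n$ is fixed.
The resulting bound is exponential in $n$, however, and $n$ can be about $d^2/2$ for a surface parametrized in degree~$d$.
A randomized polynomial time algorithm for the Lie algebra of symmetries of a parametrized variety is given in \cite{BDGMM};
this Lie algebra does not detect discrete symmetries or decide equivalence.
For polynomial bounds on the size of automorphism groups see \cite{Sza}.
We know of no earlier algorithm for all rational surfaces whose cost is polynomial in both $n$ and $d$.

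Several of our tools are classical. Normalizing Taylor coefficients is Cartan's method of moving frames \cite{FO}.
Logarithms of commuting unipotent matrices are a standard device, see for example \cite{BBCIL}.
Solving a unipotent orbit problem coordinate by coordinate is also standard; compare \cite{Schw,DOS}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:red} describes the reduction, and
Section~\ref{sec:base} treats the base case and states the main theorems.
Section~\ref{sec:app} deals with affine, Euclidean and M\"obius isomorphisms.
The longer proofs are collected in Section~\ref{sec:proofs}.

\section{Basic notions and notation}
\label{sec:pre}

Except in Theorem~\ref{thm:char}, $K$ is a field of characteristic zero and $\F$ is its algebraic closure.
We use the same letter for a projective transformation and for a matrix that represents it.

\begin{definition}
A map $f\in\cM_m$ is given by an absolutely irreducible polynomial $F\in K[x_0,\ldots,x_m]$ with
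$F':=\partial F/\partial x_0\neq0$, and by a column vector $(f_0,\ldots,f_n)^\top$ of polynomials in the same ring.
Its \emph{domain} is
\[
\dom f:=\{a\in\F^{m+1}\mid F(a)=0,\ F'(a)\neq 0\}.
\]
The functions $x_i-a_i$ for $1\leq i\leq m$ are the \emph{standard coordinates} at $a\in\dom f$.
We write $\partial_1,\ldots,\partial_m$ for the corresponding derivations on $\dom f$.
\END
\end{definition}

The choice $F=x_0$ gives ordinary parametrizations, and the reader may keep this case in mind.
Every geometrically irreducible variety that spans $\P^n$ is the image of such a map, as one sees by inverting a general projection onto a hypersurface.

We fix $f,g\in\cM_m$ with the same $n$, and we denote the equation of $\dom g$ by $G$.
All polynomials are stored densely, and $d\geq2$ bounds the degrees in the input.
A number is \emph{small} if it is at most $d^\kappa$, where $\kappa$ can be computed from $m$ alone.
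For instance, $n<(d+1)^{m+1}$ is small.

The \emph{degree} of a closed set is the sum of the degrees of its irreducible components.
We use the following consequences of B\'ezout's inequality \cite{Hei}.
\begin{enumerate}[label=(D\arabic*)]
\item A subset of $\F^r$ defined by polynomials of degree $\leq\delta$ has degree $\leq\delta^r$.
A closed set of degree $\leq\delta$ is defined by polynomials of degree $\leq\delta$.
Linear projections do not increase the degree.
\item The variety $\img g$ has degree $\leq d^{m+1}$, so it is defined by forms of degree $\leq d^{m+1}$.
\item A polynomial of degree $e$ that is not identically zero on $\dom f$ vanishes to order $\leq ed$ at each point of $\dom f$.
\end{enumerate}

By \emph{field operations} we mean arithmetic operations and zero tests in $K$.
We rely on three algorithmic facts, in which the number $r$ of variables is fixed.
\begin{enumerate}[label=(A\arabic*)]
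\item A finite subset of $\F^r$ defined over $K$ is stored as its reduced coordinate algebra.
A computation with field operations can be run at all its points with polynomial overhead,
by splitting this algebra whenever a zero test has different outcomes \cite{DDD}.
Over $\Q$ we may instead split it into number fields in polynomial time \cite{LLL}.

\item Given $P_1,\ldots,P_k,Q\in K[c_1,\ldots,c_r]$, polynomially many field operations decide whether
$\{P_1=\cdots=P_k=0,\ Q\neq0\}$ is empty, and otherwise produce a non-empty finite subset defined over $K$.
Indeed, quantifier elimination has polynomial cost for fixed $r$ \cite{Hei,FGM}.
For $i=1,\ldots,r$ we project to the $i$-th axis and add an equation in $c_i$ whose roots lie in the projection.

\item Given $P_1,\ldots,P_k\in\Q[c_1,\ldots,c_r]$, one finds in polynomial time a finite set of algebraic points
that meets each connected component of their complex zero set.
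This is \cite[Theorem~13.22]{BPR} applied in $\mathbb{R}^{2r}$.
\end{enumerate}

The Lie algebra of $\cP(f,f)$ is easy to obtain.
Modulo scalars it consists of the matrices $\xi$ that are tangent to the cone over $\img f$.
This means that all $(m+2)$-minors of $(\xi f\,|\,f\,|\,\partial_1f\,|\cdots|\,\partial_mf)$ vanish on $\dom f$,
which is a linear system of small size in the entries of $\xi$.

\section{Reduction to a single base case}
\label{sec:red}

We introduce a unipotent group $U$, a vector $z$ built from $f$, and a family of vectors $w(c)$ built from~$g$.
Theorem~\ref{thm:red} at the end of this section expresses $\cP(f,g)$ in these terms.

\begin{definition}
Let $N:=d^{m+3}$ and $R:=\F[t_1,\ldots,t_m]/(t_1,\ldots,t_m)^{N+1}$.
Let $\cT$ be the group of algebra automorphisms of $R$ of the form
\[
t_1\mapsto t_1,\qquad t_k\mapsto t_k+h_k(t_1,\ldots,t_{k-1})\quad\text{with } h_k(0)=0\quad(2\leq k\leq m).
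\]
Let $\cL$ be the group of lower unitriangular matrices with rows and columns indexed by $0,\ldots,n$.
The group $U:=\cT\times\cL$ acts linearly on $R^{n+1}$ by $(\tau,T)\,y:=T\,\tau(y)$.
\END
\end{definition}

The space $R^{n+1}$ has small dimension. We order its monomial basis first by component, then by degree,
and then by decreasing exponents of $t_m,\ldots,t_1$. In this basis $U$ consists of lower unitriangular matrices.
The Lie algebra of $\cT$ is spanned by the operators $h\,\partial/\partial t_k$, where $h$ is a non-constant monomial in $t_1,\ldots,t_{k-1}$.

\begin{definition}
\label{def:z}
Let $a\in\dom f$, and expand $f=\sum_\alpha f_{[\alpha]}s^\alpha$ in the standard coordinates $s$ at $a$.
Run through the multi-indices by increasing degree, and keep $\alpha$ if the vector $f_{[\alpha]}\in\F^{n+1}$
is independent of those kept before.
By (D3) we obtain $n+1$ multi-indices of degree $\leq d^2$.
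We number them backwards, so that $|\alpha_0|\geq\cdots\geq|\alpha_n|$, and we put
\[
\Phi:=(f_{[\alpha_0]}\,|\cdots|\,f_{[\alpha_n]}),\qquad f^*:=\Phi^{-1}f,\qquad z_i:=f^*_i/f^*_0 .
\]
For $1\leq k\leq m$ let $i_k$ be the least index such that $\F(z_1,\ldots,z_{i_k})$ has transcendence degree $k$.
These indices are read off from the ranks of Jacobian matrices.

For $a'\in\dom f$ we call the pair $(a,a')$ \emph{admissible} if $f_0^*(a')\neq0$ and the functions
$t_k:=z_{i_k}-z_{i_k}(a')$ are local coordinates at $a'$.
In this case $z\in R^{n+1}$ denotes the expansion of $(z_0,\ldots,z_n)^\top$ in these coordinates.
\END
\end{definition}

For fixed $a$, admissibility is the condition $Q_a(a')\neq0$, where $Q_a$ is a polynomial of small degree that is not identically zero on $\dom f$.

\begin{definition}
\label{def:w}
Fix an admissible pair. Let $b,b'\in\dom g$ and let $B$ be an $m\times m$ matrix.
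Expand $g$ at $b$, substitute $Bs$ for the standard coordinates, and let $g_{[\alpha]}$ be the coefficient of $s^\alpha$.
With the indices $\alpha_i$ and $i_k$ of Definition~\ref{def:z} we put
\[
\Psi:=(g_{[\alpha_0]}\,|\cdots|\,g_{[\alpha_n]}),\qquad g^*:=\Psi^{-1}g,\qquad w_i:=g^*_i/g^*_0,\qquad t_k':=w_{i_k}-w_{i_k}(b').
\]
We require that $\det\Psi$, the value $g_0^*(b')$, and the Jacobian determinant of $t'$ at $b'$ are non-zero.
Let $\Delta(b,B,b')$ be the product of $G'(b)$, $G'(b')$ and these three quantities, with denominators cleared by powers of the preceding factors.
The points $c=(b,B,b',1/\Delta)$ form a closed set
\[
C\subset\F^r,\qquad r:=m^2+2m+3.
\]
For $c\in C$ we expand $(w_0,\ldots,w_n)^\top$ at $b'$ in the coordinates $t'$, and rename $t'$ as $t$.
This defines $w(c)\in R^{n+1}$.
\END
\end{definition}

The equations of $C$ and the entries of $\Psi(c)$, $\Psi(c)^{-1}$ and $w(c)$ are polynomials in $c$ of small degree over $K(a,a')$.
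They are computed with polynomially many field operations, and in polynomial time if $K=\Q$.
Indeed, they arise from determinants of small size and from a small number of applications of the derivations
$\partial_i$ and $\partial/\partial t'_k$. All denominators divide a power of $\Delta$,
and each application adds a polynomially bounded amount to the degree and to the bit size.

For an integer $\lambda$, let $\Sigma_\lambda$ be the set of $a\in\dom f$ with $a_1,\ldots,a_m\in\{0,\ldots,\lambda\}$.
It has at most $d(\lambda+1)^m$ elements.

\begin{theorem}
\label{thm:red}
There is a small integer $\lambda$ such that $\cP(f,g)$ is the union, over all admissible pairs in $\Sigma_\lambda\times\Sigma_\lambda$, of the sets
\[
\{\Psi(c)\,T\,\Phi^{-1}\mid c\in C,\ (\tau,T)\in U,\ (\tau,T)\,z=w(c)\}.
\]
\end{theorem}

\begin{example}
The cone parametrized by $(1:x_1:\cdots:x_1^d:x_2)$ has the symmetries $x_2\mapsto x_2+h(x_1)$ with $\deg h\leq d$.
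So the dimension of $\cP(f,f)$ is unbounded for surfaces, whereas $C\subset\F^{11}$.
All but a bounded number of these parameters are absorbed by $U$.
\END
\end{example}

\section{Orbits for the base case}
\label{sec:base}

The \emph{base case} has the following input, defined over $K$:
a basis of a Lie algebra $\fu$ of strictly lower triangular $M\times M$ matrices,
a vector $v\in K^M$, equations for a closed set $C\subset\F^r$, and a polynomial map $w\colon\F^r\to\F^M$.
The number $r$ is fixed, and $\delta\geq1$ bounds the degrees of the equations and of $w$.
We put $U:=\exp\fu$ and ask for
\[
Z:=\{c\in C\mid w(c)\in Uv\}.
\]
A \emph{lift} is a morphism $\sigma\colon Z\to U$ with $\sigma(c)\,v=w(c)$.

\begin{lemma}
\label{lem:minor}
Let $L$ be a matrix of rank $j$. Gaussian elimination finds a non-zero $j\times j$ minor of $L$
such that the minor of $uLu'$ in the same position has the same value, for all lower unitriangular $u$ and $u'$ over any extension field.
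\end{lemma}

\begin{proof}
Write $L=AB$, where $A$ has $j$ columns and $B$ has $j$ rows.
Select the rows of $A$ that are not in the span of the rows above them,
and the columns of $B$ that are not in the span of the columns to their right.
A row of $uA$ is the corresponding row of $A$ plus a combination of selected rows above it.
Hence the selected rows of $uA$ and of $A$ have the same non-zero determinant.
The same holds for the selected columns of $Bu'$ and $B$. The minor is the product of these two determinants.
\end{proof}

Thus a solvable linear system with matrix $uLu'$ can be solved by Cramer's rule with a denominator that depends only on $L$.

We call a basis of a space of strictly lower triangular matrices \emph{adapted} if, for each $i$,
the elements that vanish on the first $i$ subdiagonals are spanned by a final segment of the basis.
If multiplication or conjugation by a lower unitriangular matrix preserves the space, then it is lower unitriangular in an adapted basis.

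\begin{proposition}
\label{prp:comm}
Let $K$ be a number field, given as part of the input. Suppose that $\fu=\ft+\fn$, where $\ft$ is commutative,
$\fn$ is closed under matrix multiplication, and the elements of $\ft$ commute with those of $\fn$.
Then equations for $Z$ and a polynomial formula for a lift can be computed in polynomial time.
\end{proposition}

\begin{proof}
Let $\cN$ be the span of all non-empty products of elements of $\ft$.
It is a commutative nilpotent algebra that commutes with $\fn$, and it has a basis consisting of products of fewer than $M$ basis elements of $\ft$.
We have $w\in Uv$ if and only if $\exp(\xi)\,v=(1+Y)\,w$ for some $\xi\in\ft$ and $Y\in\fn$.
We first solve the weaker linear system
\begin{equation}
\label{eq:lin}
(1+\nu)\,v=(1+Y)\,w,\qquad \nu\in\cN,\ Y\in\fn .
\end{equation}
Its homogeneous part is $L_w(\nu,Y):=\nu v-Yw$. If $(\nu_0,Y_0)$ is a solution, then
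\[
L_w(\nu,Y)=(1+\nu_0)\,L_v\bigl((1+\nu_0)^{-1}\nu,\ Y(1+Y_0)^{-1}\bigr).
\]
In adapted bases this has the form $L_w=uL_vu'$ of Lemma~\ref{lem:minor}.
So Cramer's rule gives polynomials $\nu(c)$ and $Y(c)$ of degree $\leq M\delta$
that solve \eqref{eq:lin} for $w=w(c)$ whenever it is solvable.

Let $\cS:=\{\zeta\in\cN\mid\zeta v\in\fn v\}$, and choose a linear map $\zeta\mapsto Y_\zeta$ from $\cS$ to $\fn$ with $\zeta v=Y_\zeta v$.
Since $\zeta\zeta'v=Y_{\zeta'}Y_\zeta v$, the space $\cS$ is a subalgebra and $\exp(\zeta)\,v=\exp(Y_\zeta)\,v$.
We claim that $c\in C$ lies in $Z$ if and only if $(\nu(c),Y(c))$ solves \eqref{eq:lin} and
\begin{equation}
\label{eq:log}
\log(1+\nu(c))\in\ft+\cS .
\end{equation}
Suppose that $\exp(\xi)\,v=(1+Y)\,w(c)$. Then \eqref{eq:lin} is solvable, and
\[
\exp(-\xi)(1+\nu(c))\,v=(1+Y(c))(1+Y)^{-1}v\in v+\fn v .
\]
Hence $\exp(-\xi)(1+\nu(c))\in1+\cS$. As $\cN$ is commutative, taking logarithms gives \eqref{eq:log}.

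Conversely, suppose that both conditions hold. Write $\log(1+\nu(c))=\xi+\zeta$ by means of fixed linear maps to $\ft$ and $\cS$. Then
\[
\sigma(c):=(1+Y(c))^{-1}\exp(Y_\zeta)\exp(\xi)
\]
lies in $U$ and maps $v$ to $w(c)$. This proves the claim and gives a lift.

Since $\ft+\cS$ is a linear space that does not depend on $c$, both conditions are polynomial equations in $c$.
The computation has a bounded number of stages. Each consists of linear algebra, or of determinants and products
of at most $M$ matrices whose entries are polynomials in $r$ variables. So it takes polynomial time.
\end{proof}

For $m\leq2$ the group of Section~\ref{sec:red} satisfies the hypothesis of Proposition~\ref{prp:comm}.
Here $\fn$ is the Lie algebra of $\cL$, and $\ft$ is zero or spanned by the operators $t_1^i\,\partial/\partial t_2$ with $i\geq1$.

\begin{example}
Let $m=2$ and $\partial:=\partial/\partial t_2$, and take
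\[
v=(1,\,t_1,\,t_2,\,t_2^2)^\top,\qquad w(c)=(1,\,t_1,\,t_2,\,t_2^2+c\,t_1^2)^\top .
\]
The algebra $\cN$ is spanned by the operators $t_1^i\partial^j$ with $i\geq j\geq1$, and $\cS$ is spanned by those with $j\geq3$.
System \eqref{eq:lin} has the solution $\nu=\frac c2\,t_1^2\partial^2$, $Y=0$ for every $c$, but \eqref{eq:log} holds only for $c=0$.
Indeed, $v$ parametrizes a quadric cone, and $w(c)$ parametrizes a smooth quadric if $c\neq0$.
\END
\end{example}

The next proposition needs no hypothesis on $\fu$. It is proved in Section~\ref{sec:proofs}.

\begin{proposition}
\label{prp:gen}
In every base case, $Z$ is closed and a lift $\sigma$ exists.
Polynomially many field operations suffice to compute a finite set $S\subset Z$ that meets each irreducible component of $Z$,
together with the values of $\sigma$ on $S$.
\end{proposition}

\begin{algo}
\label{alg}
The input is $f,g\in\cM_m$ and the output is $\cP(f,g)$.
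\begin{enumerate}
\item Output a basis for the Lie algebra of $\cP(f,f)$, as explained in Section~\ref{sec:pre}.
\item For each admissible pair $(a,a')\in\Sigma_\lambda\times\Sigma_\lambda$ do the following over $K(a,a')$, using (A1).
\begin{enumerate}
\item Compute $\Phi$, $z$, $C$, $\Psi$ and $w$ as in Definitions~\ref{def:z} and~\ref{def:w}.
\item Solve the base case with $v=z$: find a finite set $S\subset Z$ that meets each connected component, and the values of a lift $\sigma$ on $S$.
Use Proposition~\ref{prp:comm} and (A3) if $m\leq2$ and $K=\Q$. Use Proposition~\ref{prp:gen} otherwise.
\item For each $c\in S$ output $\Psi(c)\,T(c)\,\Phi^{-1}$, where $T(c)$ is the $\cL$-component of $\sigma(c)$.
It is given by the action of $\sigma(c)$ on constant vectors.\END
\end{enumerate}
\end{enumerate}
\end{algo}

\begin{theorem}
\label{thm:surf}
If $m\leq2$ and $K=\Q$, then Algorithm~\ref{alg} computes $\cP(f,g)$ in deterministic polynomial time.
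Within the same time one can write $\cP(f,g)$ as a union of a small number of sets
\[
\{\Psi(c)\,T(c)\,h\,\Phi^{-1}\mid c\in Z,\ h\in H\}.
\]
Here $Z\subset\F^r$ with $r\leq11$ is given by equations, $\Psi$ and $T$ are matrices of polynomials,
and $H$ is a commutative unipotent group given by its Lie algebra.
\end{theorem}

\begin{theorem}
\label{thm:all}
For every fixed $m$, the set $\cP(f,g)$ can be computed with $d^{O(1)}$ field operations.
If $K=\Q$, then a randomized polynomial time algorithm with bounded error decides whether $\cP(f,g)$ is empty.
\end{theorem}

The last theorem shows that the hypothesis on the characteristic cannot be removed.

\begin{theorem}
\label{thm:char}
Let $\F$ be algebraically closed of characteristic $\ell>0$, and let $k\geq4$ be an integer not divisible by $\ell$.
There is a birational parametrization $f$ of a surface in $\P^{2k+1}$, by polynomials over $\F_\ell$ of degree less than $(\ell+2)k$,
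such that $\cP(f,f)$ has at least $\ell^k$ connected components.
\end{theorem}

\section{Applications}
\label{sec:app}

Let $\rho$ be the natural representation of $\mathrm{GL}_{n+1}$ on linear forms, on quadratic forms, or on dual quadratic forms.
For a non-zero form $\theta$ over $K$ of the corresponding kind, put
\[
\cP_\theta(f,g):=\{p\in\cP(f,g)\mid\rho(p)\,\theta\in\F\,\theta\}.
\]
The hyperplane at infinity gives the affine isomorphisms, and the dual of the absolute quadric gives the Euclidean similarities.
For M\"obius isomorphisms one composes $f$ and $g$ with the inverse stereographic projection, and takes for $\theta$ the equation of the sphere
\cite[Section~6]{JLS}. We then assume that the composed maps lie in $\cM_m$.

\begin{proposition}
The complexity bounds of Theorems~\ref{thm:surf} and~\ref{thm:all} also hold for $\cP_\theta(f,g)$.
\end{proposition}

\begin{proof}
On the Lie algebra, $\theta$ imposes further linear conditions.
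A matrix $\Psi T\Phi^{-1}$ preserves $\F\,\theta$ if and only if
\[
\rho(T)\,\rho(\Phi^{-1})\,\theta=\mu\,\rho(\Psi^{-1})\,\theta\quad\text{for some }\mu\in\F.
\]
We append $\rho(\Phi^{-1})\,\theta$ to $z$ and $\mu\,\rho(\Psi^{-1})\,\theta$ to $w$, with $\mu$ as a new parameter.
The group $\rho(\cL)$ is lower unitriangular in a suitable order of the monomial basis, so Proposition~\ref{prp:gen} applies.

If $m\leq2$ and $K=\Q$, then we start instead from the description in Theorem~\ref{thm:surf}. It remains to solve
\[
\rho(h)\,\rho(\Phi^{-1})\,\theta=\mu\,\rho\bigl(T(c)^{-1}\Psi(c)^{-1}\bigr)\,\theta,\qquad h\in H,\ (c,\mu)\in Z\times\F .
\]
This is a base case for the commutative group $\rho(H)$, so Proposition~\ref{prp:comm} applies with $\fn=0$.
We recover $h$ linearly from $\log\rho(h)$.
In both cases the output meets every component, by the argument in the proof of Theorems~\ref{thm:surf} and~\ref{thm:all} below.
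\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

We begin with Theorem~\ref{thm:red}.
We say that $p\in\cP(f,g)$ \emph{matches} $a\in\dom f$ with $b\in\dom g$ if
\[
p\,f=\omega\cdot(g\circ\varphi)
\]
for some isomorphism $\varphi$ from the formal neighborhood of $a$ to that of $b$, and some invertible power series~$\omega$.

\begin{lemma}
\label{lem:grid}
There is an integer $\lambda$, polynomial in $d$ and $e$, with the following property.
If $p\in\cP(f,g)$ and if $Q$ is a polynomial of degree $\leq e$ that is not identically zero on $\dom f$,
then $p$ matches some $a\in\Sigma_\lambda$ with some $b\in\dom g$, where $Q(a)\neq0$.
\end{lemma}

\begin{proof}
Since the characteristic is zero, each of the matrices $(f\,|\,\partial_1f\,|\cdots|\,\partial_mf)$ and
$(g\,|\,\partial_1g\,|\cdots|\,\partial_mg)$ has an $(m+1)$-minor that is not identically zero on the domain.
Let $\Theta(a,b)$ be the product of $Q(a)F'(a)G'(b)$ and the numerators of these two minors.
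Consider the points $(a,b,1/\Theta)\in\F^{2m+3}$ such that $F(a)=G(b)=0$ and the vectors $pf(a)$ and $g(b)$ are proportional.
They form a closed set. By (D1) its degree is bounded by a polynomial $D$ in $d$ and $e$ that does not depend on $p$.

Both $pf$ and $g$ are dominant maps to $\img g$, so some irreducible component $\Gamma$ of this set dominates $\dom f$.
At every point of $\Gamma$, both $pf$ and $g$ are immersions into $\P^n$.
Hence both projections, to $\dom f$ and to $\dom g$, are injective on the tangent space of $\Gamma$.
As $\dim\Gamma\geq m$, it follows that $\Gamma$ is smooth of dimension $m$ and that both projections are \'etale.
So $p$ matches $a$ with $b$ at every point of $\Gamma$.

The functions $a_1,\ldots,a_m$ form a transcendence basis on $\Gamma$.
By (D1), each other coordinate function satisfies an equation of total degree $\leq D$ over $\F[a_1,\ldots,a_m]$.
The product $P$ of the leading coefficients has degree $\leq\lambda:=(m+3)D$.
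Over $\{P\neq0\}\subset\F^m$ the projection from $\Gamma$ is finite and dominant, hence surjective.
Finally, $P$ does not vanish on the whole grid $\{0,\ldots,\lambda\}^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Suppose that $T\,\tau(z)=w(c)$, and put $p:=\Psi(c)\,T\,\Phi^{-1}$.
Let $P$ be a form of degree $\leq d^{m+1}$ that vanishes on $\img g$.
Since $\Psi w$ is an expansion of $g/g_0^*$, we have $P(\Psi w)=0$ in $R$.
As $\tau$ is an algebra automorphism, also $P(\Psi Tz)=0$ in $R$.
Now $\Psi Tz$ is the expansion of $pf/f_0^*$ at $a'$. So the polynomial $P(pf)$, which has degree $\leq d^{m+2}$,
vanishes to order greater than $N=d^{m+3}$ at $a'$. By (D3) it vanishes on $\dom f$.
By (D2) we get $p(\img f)\subset\img g$, and equality holds because both varieties are irreducible of dimension $m$.

Conversely, let $p\in\cP(f,g)$. Choose $\lambda$ as in Lemma~\ref{lem:grid}, where $e$ is a small bound for the degrees of all $Q_a$.
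Then $p$ matches some $a\in\Sigma_\lambda$ with some $b$.
Let $B$ be the linear part of $\varphi$ in the standard coordinates, and scale $p$ so that $\omega(0)=1$.
Then the series $g(Bs)$ is obtained from $pf(s)$ by a substitution $s\mapsto s+O(s^2)$
and by multiplication with a series of constant term~$1$. Therefore
\[
p^{-1}g_{[\alpha]}-f_{[\alpha]}\in\operatorname{span}\{f_{[\beta]} : |\beta|<|\alpha|\}.
\]
For $\alpha=\alpha_i$, the space on the right is spanned by vectors $f_{[\alpha_j]}$ with $j>i$.
It follows that $\Psi$ is invertible and that
\[
p=\Psi\,T\,\Phi^{-1}\quad\text{for some }T\in\cL .
\]

We apply Lemma~\ref{lem:grid} again, now with $Q=Q_a$.
It yields $a'\in\Sigma_\lambda$ such that $(a,a')$ is admissible and $p$ matches $a'$ with some $b'$.
With the corresponding $\varphi'$ and $\omega'$ we have $Tf^*=\omega'\cdot(g^*\circ\varphi')$.
The top row reads $f_0^*=\omega'\cdot(g_0^*\circ\varphi')$. Hence $g_0^*(b')\neq0$ and
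\begin{equation}
\label{eq:tri}
w_i\circ\varphi'=z_i+\sum_{j<i}T_{ij}\,z_j\qquad(0\leq i\leq n).
\end{equation}
If $j<i_k$, then $z_j$ is algebraic over $\F(t_1,\ldots,t_{k-1})$.
In characteristic zero it is therefore annihilated by $\partial/\partial t_k,\ldots,\partial/\partial t_m$,
so its expansion involves only $t_1,\ldots,t_{k-1}$. Taking $i=i_k$ in \eqref{eq:tri} gives
\[
t'_k\circ\varphi'=t_k+h_k(t_1,\ldots,t_{k-1}),\qquad h_k(0)=0 .
\]
Thus $t'$ is a system of local coordinates at $b'$, and $(b,B,b')$ defines a point $c\in C$.
Moreover $\varphi'$ induces an element of $\cT$, which we call $\tau^{-1}$.
Equation \eqref{eq:tri} then says that $w(c)=T\,\tau(z)$.
\end{proof}

We turn to Proposition~\ref{prp:gen} and use the notation of the base case.
Let $\pi_k$ be the projection onto the first $k$ coordinates. The group $U$ acts on the image of $\pi_k$. We put
\[
O_k:=\pi_k(Uv),\qquad \fu_k:=\{\xi\in\fu\mid\pi_k(\xi v)=0\}.
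\]
Taking logarithms shows that the stabilizer of $\pi_k(v)$ is $\exp\fu_k$. In particular it is connected.
We call $k$ a \emph{pivot} if $\fu_k\neq\fu_{k-1}$.
For a pivot we choose $\xi_k\in\fu_{k-1}$ with $(\xi_kv)_k=1$, and for other $k$ we put $\xi_k:=0$.
For a vector $y$ we define recursively
\[
\sigma_0(y):=1,\qquad
\psi_k(y):=\bigl(\sigma_{k-1}(y)^{-1}y-v\bigr)_k,\qquad
\sigma_k(y):=\sigma_{k-1}(y)\exp\bigl(\psi_k(y)\,\xi_k\bigr).
\]
By triangularity, $\psi_k(y)=y_k-q_k(y_1,\ldots,y_{k-1})$ for a polynomial $q_k$.
These polynomials can be evaluated with polynomially many operations.
Their degrees may be exponential, so we never expand them.

\begin{lemma}
\label{lem:chain}
Over any extension field of $K$, suppose that $\pi_{k-1}(y)\in O_{k-1}$.
Then $\pi_k(y)\in O_k$ if and only if $k$ is a pivot or $\psi_k(y)=0$.
In this case $\pi_k(y)=\pi_k(\sigma_k(y)\,v)$.
\end{lemma}

\begin{proof}
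By induction on $k$, the vector $\sigma_{k-1}(y)^{-1}y$ agrees with $v$ in the first $k-1$ coordinates.
Its $k$-th coordinate is $v_k+\psi_k(y)$.
An element of $U$ that fixes $\pi_{k-1}(v)$ has the form $\exp\xi$ with $\xi\in\fu_{k-1}$,
and it adds $(\xi v)_k$ to the $k$-th coordinate of $v$. Both assertions follow.
\end{proof}

Although $q_k$ may have high degree, it behaves on $O_{k-1}$ like a polynomial of degree at most $M$.
To make this precise, we say that a polynomial $\chi$ has \emph{growth} $\leq\gamma$ on a closed set $X$ if the following holds for all $e\geq0$:
whenever $x$ is a point of $X$ over the Laurent series field $\F((\varepsilon))$ whose coordinates have pole order $\leq e$,
the series $\chi(x)$ has pole order $\leq\gamma e$.

\begin{lemma}
\label{lem:growth}
If $k$ is not a pivot, then $q_k$ has growth $\leq M$ on $O_{k-1}$.
\end{lemma}

\begin{proof}
Let $y$ be a point of $O_{k-1}$ over $\F((\varepsilon))$ with pole order $\leq e$, and put $\tilde y:=(y,q_k(y))$.
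By Lemma~\ref{lem:chain} we have $\tilde y=u\,\pi_k(v)$ for a point $u$ of $U$ over $\F((\varepsilon))$.
Differentiating with respect to $\varepsilon$ gives
\[
\dot{\tilde y}=\eta\,\tilde y,\qquad\text{where }\eta:=\dot u\,u^{-1}\in\fu\otimes\F((\varepsilon)).
\]
Let $L(y)$ be the matrix of the map $\xi\mapsto\xi y$ in an adapted basis of $\fu$.
Its entries are linear in $y$, and
\[
L(y)=u\,L(\pi_{k-1}v)\operatorname{Ad}(u^{-1}).
\]
By Lemma~\ref{lem:minor}, it has a $j\times j$ minor that is a non-zero constant, where $j\leq k-1$ is its rank.
The system $\xi y=\dot y$ has the solution $\eta$, and $\dot y$ has pole order $\leq e+1$.
So Cramer's rule gives a solution $\xi$ of pole order $\leq je+1$.

The element $u^{-1}(\eta-\xi)u$ annihilates $\pi_{k-1}(v)$. As $k$ is not a pivot, it also annihilates $\pi_k(v)$.
Therefore $\dot{\tilde y}=\xi\tilde y$.
Since $\xi$ is strictly lower triangular, the last coordinate of $\xi\tilde y$ involves only $\xi$ and $y$.
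Hence the derivative of $q_k(y)$ has pole order $\leq(j+1)e+1\leq Me+1$.
In characteristic zero, differentiation raises a positive pole order by exactly one, so $q_k(y)$ has pole order $\leq Me$.
\end{proof}

\begin{lemma}
\label{lem:bezout}
Let $\gamma\geq1$ and let $X_0\supset X_1\supset\cdots\supset X_l$ be closed subsets of $\F^r$.
Suppose that each $X_i$ is the zero set in $X_{i-1}$ of a polynomial of growth $\leq\gamma$ on $X_{i-1}$.
Then $\deg X_l\leq\gamma^r\deg X_0$.
\end{lemma}

\begin{proof}
Let $X$ be irreducible of dimension $j\geq1$, and let $\chi$ have growth $\leq\gamma$ on $X$ without vanishing identically.
We claim that $X\cap\{\chi=0\}$, which is empty or of pure dimension $j-1$, has degree $\leq\gamma\deg X$.
Cutting with a general affine subspace of codimension $j-1$ reduces the claim to the case where $X$ is an irreducible curve.
At each point of the smooth projective model of $X$, consider the largest pole order of the coordinates.
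These numbers add up to $\deg X$. So $\chi$ has at most $\gamma\deg X$ poles, and hence at most that many zeros.

It follows that the sum of $\gamma^{\dim X}\deg X$ over the irreducible components $X$ of $X_i$ does not increase with $i$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gen}]
Let $Z_k:=\{c\in C\mid\pi_k(w(c))\in O_k\}$, so that $Z_0=C$ and $Z_M=Z$.
By Lemma~\ref{lem:chain} we have $Z_k=Z_{k-1}$ if $k$ is a pivot. Otherwise $Z_k$ is the zero set of
$\chi_k:=\psi_k\circ w$ in $Z_{k-1}$. Hence all $Z_k$ are closed, and $\sigma_M\circ w$ is a lift.

If $k$ is not a pivot, then $\chi_k$ has growth $\leq\gamma:=M\delta$ on $Z_{k-1}$ by Lemma~\ref{lem:growth}. We put
\[
D_0:=(\gamma\delta)^r,\qquad D_1:=\gamma^rD_0,\qquad D_2:=(\gamma D_1)^rD_0 .
\]
By (D1) and Lemma~\ref{lem:bezout}, every $Z_k$ has degree $\leq D_0$.

Suppose that we know equations of degree $\leq D_1$ for $Z_k$.
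We call a finite set $S\subset Z_k$ \emph{dense} if each polynomial of degree $\leq D_2$ that vanishes on $S$ vanishes on $Z_k$.
By (D1), a dense set lies in no proper closed subset of $Z_k$ of degree $\leq D_2$.
We can compute a dense set as follows.
Start with $S=\emptyset$, and compute a basis for the polynomials of degree $\leq D_2$ that vanish on $S$.
If some basis element $Q$ does not vanish on $Z_k$, then use (A2) to add a non-empty finite subset of $Z_k\cap\{Q\neq0\}$ to $S$, and repeat.
Each round lowers the dimension of that space of polynomials, so there are at most $(D_2+1)^r$ rounds.

We now compute equations of degree $\leq D_1$ for $Z_1,\ldots,Z_M$ in turn.
Suppose that $k$ is not a pivot, and let $\Gamma\subset\F^{r+1}$ be the graph of $\chi_k$ over $Z_{k-1}$.
The degree of a component of $\Gamma$ counts the common zeros, on the corresponding component of $Z_{k-1}$,
of general affine combinations of $c_1,\ldots,c_r$ and $\chi_k$. These have growth $\leq\gamma$.
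So $\deg\Gamma\leq D_1$ by Lemma~\ref{lem:bezout}, and $\Gamma$ is defined by polynomials of degree $\leq D_1$.

Let $S$ be dense in $Z_{k-1}$, and let $P$ be a polynomial of degree $\leq D_1$ that vanishes at the points of $\Gamma$ over $S$.
The function $P(c,\chi_k(c))$ has growth $\leq\gamma D_1$ on $Z_{k-1}$, so its zero set has degree $\leq D_2$ by Lemma~\ref{lem:bezout}.
This zero set contains $S$ and is therefore all of $Z_{k-1}$. Thus $P$ vanishes on $\Gamma$.
Consequently we obtain equations for $\Gamma$ by evaluating $\chi_k$ on $S$ and solving a linear system.
Setting the last variable to zero gives equations for $Z_k$.

The numbers $D_1$ and $D_2$ do not depend on $k$, so the total number of field operations is polynomial.
Finally we compute a dense subset $S$ of $Z$ and evaluate the lift on it.
The set $S$ meets each irreducible component of $Z$, since the union of the other components is a proper closed subset of degree $\leq D_0$.
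\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:surf} and~\ref{thm:all}]
By Theorem~\ref{thm:red}, every matrix produced by Algorithm~\ref{alg} lies in $\cP(f,g)$,
and every $p\in\cP(f,g)$ arises from an admissible pair and a point $c\in Z$.
Let $Z'$ be the connected component of $Z$ that contains $c$. The solutions of $u\,z=w(c')$ with $c'\in Z'$ are the pairs
\[
(c',\ \sigma(c')\,u_0),\qquad c'\in Z',\ u_0\in\Stab_U(z).
\]
They form a connected set, because $\Stab_U(z)$ is connected.
Its image in $\cP(f,g)$ contains $p$ and at least one matrix of the output.
So the output meets each connected component of $\cP(f,g)$.

There is a small number of admissible pairs, and each gives a base case in which $M$ and $\delta$ are small.
Using Proposition~\ref{prp:gen} in step~2(b), we therefore need $d^{O(1)}$ field operations.
If $K=\Q$, then every number in this computation is a quotient of two integers that are given by straight-line programs of polynomial length.
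Whether such an integer is zero can be tested in randomized polynomial time, with exponentially small error,
by computing modulo random integers \cite{Scho}. Simulating the zero tests in this way proves Theorem~\ref{thm:all}.

Now let $m\leq2$ and $K=\Q$. The fields $\Q(a,a')$ have degree $\leq d^2$ and are found in polynomial time.
Step~2(a) and Proposition~\ref{prp:comm} take polynomial time.
To apply (A3), we treat a primitive element of $\Q(a,a')$ as one more variable, subject to its minimal polynomial.
This handles the conjugates of $(a,a')$ at the same time; they are also admissible and lie in $\Sigma_\lambda\times\Sigma_\lambda$.
So the algorithm runs in polynomial time.

Let $H$ be the image of $\Stab_U(z)$ in $\cL$. Its Lie algebra is found by linear algebra, and
Theorem~\ref{thm:red} gives the asserted description of $\cP(f,g)$.
It remains to see that $H$ is commutative. As $\cT$ is commutative, a commutator in $\Stab_U(z)$ has the form $(1,T)$ with $Tz=z$.
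The components of $z$ are linearly independent in $R$ by (D3), so $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Put $L:=(\ell+1)k$ and $\wp(h):=x^kh^\ell-x^Lh$ for $h\in\F[x,y]$.
Let $f$ have the components
\[
x^i\ \ (0\leq i<k),\qquad \wp(x^i)\ \ (0\leq i<k),\qquad y,\qquad\wp(y),
\]
and let $V$ be their span. The components are linearly independent and have degree less than $(\ell+2)k$.
The map is birational because $1,x,y\in V$.
Since $\wp$ is $\F_\ell$-linear, the substitutions $y\mapsto y+h$ with $h\in\F_\ell[x]$ and $\deg h<k$ preserve $V$.
They form a subgroup $(\mathbb{Z}/\ell)^k$ of $\cP(f,f)$.
A torus has no element of order $\ell$, so it suffices to show that the identity component of $\cP(f,f)$ is a torus.

Let $\xi$ be in the Lie algebra of the stabilizer in $\mathrm{GL}(V)$ of the cone over $\img f$.
Since $\xi$ is tangent to this cone, it acts on $V$ as $\alpha\,\partial_x+\beta\,\partial_y+\mu$, where
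\[
\mu=\xi(1),\qquad\alpha=\xi(x)-\mu x,\qquad\beta=\xi(y)-\mu y .
\]
In particular $\xi(x^i)=i\,x^{i-1}\xi(x)-(i-1)\,x^i\,\xi(1)$ for $i<k$.
Modulo $\F[x]$, the space $V$ is spanned by $y$ and $\wp(y)$, and these are independent over $\F[x]$.
Comparing powers of $x$ for $i=2$ and $i=3$ shows that $\xi(1)$, $2\,\xi(x)$ and $3\,\xi(x)$ lie in $\F[x]$.
Hence $\alpha,\mu\in\F[x]$, and $\xi$ preserves $V_0:=V\cap\F[x]$.
The degrees of the non-zero elements of $V_0$ are $0,\ldots,k-1$ and $L,\ldots,L+k-1$.

Write $\alpha=\sum\alpha_ix^i$ and $\mu=\sum\mu_ix^i$, and suppose that $e:=\max(\deg\alpha-1,\deg\mu)\geq1$.
If $h\in V_0$ is monic of degree $j$, then $\xi(h)$ has degree $\leq j+e$, and its coefficient at $x^{j+e}$ is $j\alpha_{e+1}+\mu_e$.
This coefficient must vanish for $j\in\{L+k-1,\,L+k-2\}$ if $e\geq2$, and for $j\in\{L+k-1,\,k-1\}$ if $e=1$.
In both cases the two values of $j$ differ modulo $\ell$. So $\alpha_{e+1}=\mu_e=0$, which is a contradiction.
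Thus $\alpha=\alpha_0+\alpha_1x$ and $\mu$ is constant. After subtracting a scalar from $\xi$ we may assume that $\mu=0$.

Now $\beta=\beta_0+\beta_1y+\beta_2\wp(y)$ with $\beta_0\in V_0$ and $\beta_1,\beta_2\in\F$, and
\[
\xi(\wp(y))=\alpha\,(k\,x^{k-1}y^\ell-L\,x^{L-1}y)-x^L\beta\ \in V .
\]
The coefficient of $y^\ell$ is $k\alpha x^{k-1}-\beta_2x^{L+k}$, and it must lie in $\F\,x^k$. So $\alpha_0=\beta_2=0$.
The part without $y$ is $-x^L\beta_0$, and it must lie in $V_0$.
Every non-zero element of $V_0$ has a term of degree less than $L$, so $\beta_0=0$.
Hence $\xi=\alpha_1x\,\partial_x+\beta_1y\,\partial_y$ is diagonalizable.

The Lie algebra therefore has no non-zero nilpotent element, so the stabilizer has no non-trivial connected unipotent subgroup.
Its identity component is thus a torus, and so is its image in $\operatorname{Aut}(\P^{2k+1})$.
\end{proof}

\end{document}
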